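# The ε-capacity of a mixed memoryless channel by counting one bipartite graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Yagi, Han and Nomura determined the ε-capacity of an arbitrary mixture of discrete memoryless channels under a cost constraint. We give a one-page proof of their theorem in full generality. The permutation orbit of an input–output pair is a biregular bipartite graph. Its degree on one side gives the converse, and its degree on the other side gives achievability. The only other estimates are Stirling's formula and Chebyshev's inequality for letter counts.

In a separate section, the same count gives the exact second-order rate of every such mixture. This recovers the other three theorems of Yagi, Han and Nomura, and shows that their general second-order lower bound is not always tight.

## 1. The theorem and earlier proofs

### Statement

Let $\mathcal X,\mathcal Y$ be finite alphabets and $(\Theta,w)$ any probability space. Let $W_\theta:\mathcal X\to\mathcal Y$ be channels depending measurably on $\theta$. The mixed channel is

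$$W^n(y|x)=\int\prod_{i=1}^n W_\theta(y_i|x_i)\,dw(\theta).$$

Write $I_\theta(P)$ for the mutual information of $W_\theta$ with input law $P$. Logarithms are natural.

Fix a cost $c:\mathcal X\to[0,\infty)$ and a budget $\Gamma\ge\min c$, possibly infinite. The set
$$\mathcal P=\Big\{P:\sum_aP(a)c(a)\le\Gamma\Big\}$$
of input laws is nonempty, compact and convex. A word $x\in\mathcal X^n$ is *admissible* if its type (empirical distribution) lies in $\mathcal P$.

A code of size $M$ consists of admissible words $u_1,\dots,u_M$ and a decoder $g:\mathcal Y^n\to\{1,\dots,M\}$. Let $e_n(M)$ be the least average error probability of such a code. Fix $\varepsilon\in[0,1)$. A rate $R$ is *achievable* if some sequence $M_n$ satisfies

$$\limsup_n e_n(M_n)\le\varepsilon,\qquad \liminf_n \tfrac1n\log M_n\ge R.$$

The ε-capacity $C_\varepsilon$ is the supremum of the achievable rates.

**Theorem 1** (Yagi–Han–Nomura [1, Theorem 1]).
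$$C_\varepsilon=\sup_{P\in\mathcal P}\ \sup\big\{R:\ w\{\theta:I_\theta(P)<R\}\le\varepsilon\big\}.$$

### Earlier work

The case $\varepsilon=0$ is due to Ahlswede [2] and, with costs, to Han [3]. Han also proved the direct part for all $\varepsilon$ without costs. Yagi and Nomura [4] treated countable mixtures.

The proof in [1] rests on five lemmas: Feinstein's bound, the Hayashi–Nagaoka bound, an expurgation of $\Theta$, and two lemmas comparing the information density of the mixture with those of its components.

Two shortenings are known. The converse can apply the Hayashi–Nagaoka bound to each component separately [1, Lemma 7]. Han and Yagi [5] have recently streamlined the direct part in the multiple-access setting, still using a general capacity formula, expurgation and change of measure. Combining these gives the simplest proof I know of in the literature.

### What is new

We replace all information densities by one statistic, the density of a permutation orbit, which does not depend on the channel. Lemma 1 bounds the optimal error probability on both sides by the distribution of this statistic. Since the statistic is the same for the mixture and for each component, no comparison between them is needed.

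| Step | Shortened proof from [1, 5] | This proof |
|---|---|---|
| Direct bound | Feinstein's lemma or a general capacity formula | Degree of an output word |
| Passing from the mixture to its components | Expurgation of $\Theta$ and change of measure | No estimate needed |
| Converse bound | Hayashi–Nagaoka bound, with an auxiliary output law for each $\theta$ mixed over input types | Degree of an input word |
| Limit | Laws of large numbers for information densities, with a uniform variance bound | One application of Chebyshev to letter counts |

The ingredients are classical. Measuring information by orbit sizes, and decoding by empirical mutual information, go back to Goppa [6]; see also Csiszár and Körner [7]. The converse count is in the spirit of Dueck and Körner [8]. The form of Lemma 1 follows Verdú and Han [9]. The rounding of types and the convergent subsequence are as in [1].

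One could also assemble a proof from the universal coding theorem and the constant-composition strong converse in [7]. Lemma 1 replaces both theorems, as well as the reduction of an arbitrary code to constant-composition subcodes.

Section 2 is the entire proof of Theorem 1 and quotes no coding theorem. Section 3 contains a second-order formula that is, to my knowledge, new.

## 2. Proof of Theorem 1

Let $T_x$, $T_y$ and $T_{xy}$ be the orbits of $x\in\mathcal X^n$, of $y\in\mathcal Y^n$ and of the pair $(x,y)$ under permutations of the $n$ coordinates. An orbit is determined by its letter counts, so there are at most $K=(n+1)^{|\mathcal X||\mathcal Y|}$ orbits of each kind. Put

$$J(x,y)=\log\frac{|T_x|\,|T_y|}{|T_{xy}|}.$$

View $T_{xy}$ as the edge set of a bipartite graph between $T_x$ and $T_y$. Permutations preserve this graph and act transitively on each side, so degrees are constant on each side. Hence

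$$\deg x=e^{-J(x,y)}|T_y|,\qquad \deg y=e^{-J(x,y)}|T_x|. \tag{1}$$

In the expression $J(x,Y)$, the word $Y$ is the channel output for input $x$. Define

$$F_n(t)=\min_{x\text{ admissible}}\Pr[J(x,Y)\le t].$$

**Lemma 1.** For every $M\ge1$ and every real $t$,
$$F_n(t)-\frac{Ke^{t}}{M}\ \le\ e_n(M)\ \le\ F_n(t)+K(M-1)e^{-t}.$$

*Proof.* We use only that $W^n(y|x)$ is constant on each orbit $T_{xy}$.

*Lower bound.* Given $x$, its neighbours in $T_{xy}$ are equally likely outputs. By (1), $W^n(y|x)\le e^{J(x,y)}/|T_y|$. So for any code, with $X$ the transmitted word,

$$\Pr[\text{correct decoding and }J(X,Y)\le t]
=\frac1M\sum_{y:\,J(u_{g(y)},y)\le t}W^n(y|u_{g(y)})
\le\frac{e^t}{M}\sum_y\frac1{|T_y|}\le\frac{Ke^t}{M}.$$

Subtract this from $\Pr[J(X,Y)\le t]\ge F_n(t)$.

*Upper bound.* Let $x$ attain $F_n(t)$, and draw $M$ codewords independently and uniformly from $T_x$. Decode $y$ to the first $i$ with $J(u_i,y)>t$, or to $1$ if there is none. By symmetry, the transmitted word fails this test with probability $F_n(t)$.

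Every other codeword is independent of the output $y$. By (1), each of the at most $K$ orbits with $J>t$ joins $y$ to at most a fraction $e^{-t}$ of $T_x$. So each other codeword passes the test with probability at most $Ke^{-t}$. The union bound gives the claim on average over codes, and hence for some code. ∎

**The limit of $J$.** Orbit sizes are multinomial coefficients. Stirling's formula therefore gives, uniformly in $x$ and $y$,

$$J(x,y)=n\hat I(x,y)+O(\log n), \tag{2}$$

where $\hat I(x,y)$ is the mutual information of the joint type of $(x,y)$.

Suppose that words $x_n\in\mathcal X^n$ have types $P_n\to P$, possibly along a subsequence of lengths. Given $\theta$, the number of occurrences of $(a,b)$ in $(x_n,Y)$ has mean $nP_n(a)W_\theta(b|a)$ and variance at most $n$. By Chebyshev's inequality, continuity of mutual information and (2), $J(x_n,Y)/n\to I_\theta(P)$ in probability. Averaging over $\theta$ by bounded convergence gives, for every $r$,

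$$w\{I_\theta(P)<r\}-o(1)\ \le\ \Pr[J(x_n,Y)\le nr]\ \le\ w\{I_\theta(P)\le r\}+o(1). \tag{3}$$

In both parts below, $\delta>0$ is arbitrary and $t_n=n(R-\delta)$.

**Direct part.** Suppose that $P\in\mathcal P$ and $w\{I_\theta(P)<R\}\le\varepsilon$. *Round* $P$ to a word $x_n$ by taking $\lfloor nP(a)\rfloor$ copies of each letter $a$ and padding with a cheapest letter. This word is admissible, and its type is $P+O(1/n)$. For $M_n=\lceil e^{n(R-2\delta)}\rceil$, Lemma 1 and (3) give

$$e_n(M_n)\le\Pr[J(x_n,Y)\le t_n]+Ke^{-n\delta}\le w\{I_\theta(P)\le R-\delta\}+o(1)\le\varepsilon+o(1).$$

So $R-2\delta$ is achievable.

**Converse part.** Suppose that $R$ is achievable with sizes $M_n$. Then $Ke^{t_n}/M_n\to0$, so Lemma 1 gives $\limsup F_n(t_n)\le\varepsilon$. Let $x_n$ attain $F_n(t_n)$. By compactness, the types of the $x_n$ converge along a subsequence to some $P\in\mathcal P$. By (3),
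$$w\{I_\theta(P)<R-\delta\}\le\varepsilon.$$
So $R-\delta$ is at most the right side of Theorem 1.

Letting $\delta\to0$ in both parts proves the theorem. ∎

*Remark on conventions.* Requiring distinct codewords changes nothing. In a code of size $M$ and error $e$, merge equal words and their decoding regions. The sum of the success probabilities remains $(1-e)M$. Thus at least $(1-e)M$ words remain, and the average error does not increase. Since $\varepsilon<1$, this costs only $O(1)$ in $\log M_n$.

## 3. The second-order rate from the same lemma

Nothing in this section is needed for Theorem 1.

Fix $R\ge0$. Let $D_\varepsilon(R)$ be the supremum of those $S$ for which some sequence $M_n$ satisfies
$$\limsup_n e_n(M_n)\le\varepsilon,\qquad \liminf_n\frac{\log M_n-nR}{\sqrt n}\ge S,$$
with $\sup\emptyset=-\infty$. Let $PW_\theta$ denote the output law, and put

$$V_{\theta,P}=\sum_{a:\,P(a)>0}P(a)\operatorname{Var}_{b\sim W_\theta(\cdot|a)}\log\frac{W_\theta(b|a)}{PW_\theta(b)}.$$

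Let $\Psi_{\theta,P}$ be the distribution function of $N(0,V_{\theta,P})$. It is $\mathbf 1\{z\ge0\}$ when the variance is zero. For $P,Q\in\mathcal P$ and $\lambda\ge0$, define

$$G(P,S;Q,\lambda)=w\{I_\theta(P)<R\}+\int_{\{I_\theta(P)=R\}}\Psi_{\theta,P}\big(S-\lambda(I_\theta(Q)-R)\big)\,dw(\theta).$$

Write $G_0(P,S)$ for its value at $\lambda=0$, and $H(P,S)$ for its infimum over $Q\in\mathcal P$ and $\lambda\ge0$.

**Theorem 2.** For every mixed memoryless channel,
$$D_\varepsilon(R)=\sup\{S:\ H(P,S)\le\varepsilon\text{ for some }P\in\mathcal P\}.$$

Since $H\le G_0$, this implies the lower bound of [1, Theorem 2], whose converse was left open there:

$$D_\varepsilon(R)\ge\sup\{S:\ G_0(P,S)\le\varepsilon\text{ for some }P\in\mathcal P\}. \tag{4}$$

The parameters $Q,\lambda$ describe a perturbation of the input type of order $n^{-1/2}$. Polyanskiy [10] used such perturbations for compound channels. The next lemma linearizes the empirical mutual information, as in Wang, Ingber and Kochman [11].

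**Lemma 2.** Let admissible words $x_n$ have types $P_n\to P$, possibly along a subsequence. For every real $s$ and every $\delta>0$,

$$G(P,s-\delta;P_n,\sqrt n)-o(1)\le\Pr[J(x_n,Y)\le nR+s\sqrt n]\le G(P,s+\delta;P_n,\sqrt n)+o(1).$$

*Proof.* First fix $\theta$ and write $W=W_\theta$. We claim that
$$Z_n=\frac{J(x_n,Y)-nI_\theta(P_n)}{\sqrt n}$$
converges in law to $N(0,V_{\theta,P})$.

Let $N_{ab}$ and $N_b$ be the joint and output letter counts, with means $\mu_{ab}$ and $\mu_b$. Counts of mean zero vanish and are omitted. With $\varphi(u)=u\log u$,

$$n\hat I(x_n,Y)-nI_\theta(P_n)=\sum_{a,b}[\varphi(N_{ab})-\varphi(\mu_{ab})]-\sum_b[\varphi(N_b)-\varphi(\mu_b)].$$

Convexity and $\log u\le u-1$ give
$$0\le\varphi(N)-\varphi(\mu)-(1+\log\mu)(N-\mu)\le(N-\mu)^2/\mu.$$
Each count is a sum of independent indicators, so the right side has mean at most $1$. Using (2) and $\sum_b(N_{ab}-\mu_{ab})=0$, we obtain

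$$Z_n=\sum_a\frac1{\sqrt n}\sum_b(N_{ab}-\mu_{ab})\,\ell_n(a,b)+\eta_n,
\qquad \ell_n(a,b)=\log\frac{W(b|a)}{P_nW(b)},$$

where $\mathbb E|\eta_n|\to0$. The terms indexed by $a$ are independent and centred.

- If $P(a)>0$, the coefficients $\ell_n(a,b)$ converge. By the multinomial central limit theorem, the term has a normal limit whose variance is the $a$-th summand of $V_{\theta,P}$.
- If $P(a)=0$, use $\log W(b|a)\le\ell_n(a,b)\le-\log P_n(a)$. The term has variance $O\big(P_n(a)(1+\log^2P_n(a))\big)\to0$.

This proves the claim.

Put $\Delta_n(\theta)=\sqrt n\,(I_\theta(P_n)-R)$. The event in the lemma is $\{Z_n\le s-\Delta_n\}$. Convergence in law is convergence in the Lévy metric, so for each $\theta$,

$$\Psi_{\theta,P}(s-\delta-\Delta_n)-o(1)\le\Pr[Z_n\le s-\Delta_n\mid\theta]\le\Psi_{\theta,P}(s+\delta-\Delta_n)+o(1).$$

Both outer expressions tend to $1$ when $I_\theta(P)<R$, and to $0$ when $I_\theta(P)>R$. Integrating by bounded convergence proves the lemma. ∎

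*Proof of Theorem 2.* Let $\delta>0$.

*Converse part.* Suppose that $S$ is achievable, and put $t_n=nR+(S-\delta)\sqrt n$. Lemma 1 gives $\limsup F_n(t_n)\le\varepsilon$. Take words attaining $F_n(t_n)$, and a subsequence along which their types converge to some $P\in\mathcal P$. Along it, Lemma 2 gives $F_n(t_n)\ge H(P,S-2\delta)-o(1)$. Hence $H(P,S-2\delta)\le\varepsilon$.

*Direct part.* Suppose that $H(P,S)\le\varepsilon$, and put $t_n=nR+(S-2\delta)\sqrt n$. Fix $Q$ and $\lambda$. For $n\ge\lambda^2$, round
$$(1-\lambda/\sqrt n)P+(\lambda/\sqrt n)Q\in\mathcal P$$
to an admissible word of type $P_n$. Rounding changes probabilities by $O(1/n)$. It therefore changes entropies, and hence $I_\theta$, by $O(n^{-1}\log n)$, uniformly in $\theta$. By concavity of $I_\theta$, for all large $n$,

$$\sqrt n\,(I_\theta(P_n)-R)\ge\lambda(I_\theta(Q)-R)-\delta\qquad\text{whenever }I_\theta(P)=R.$$

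Lemma 2 now gives $\limsup F_n(t_n)\le G(P,S;Q,\lambda)$. The left side does not depend on $Q$ or $\lambda$, so it is at most $H(P,S)\le\varepsilon$. Lemma 1 with $M_n=\lceil e^{t_n-\delta\sqrt n}\rceil$ shows that $S-3\delta$ is achievable.

Let $\delta\to0$ in both parts. ∎

### The inequality (4) can be strict

Take binary alphabets and no cost constraint. Let $W_1(1|0)=0$ and $W_1(1|1)=\frac12$, and let $W_2$ be $W_1$ with its inputs exchanged. Give these channels weights $\frac23$ and $\frac13$, and let $0<\varepsilon<\frac13$.

With $p=P(1)$ and $h$ the binary entropy,
$$I_1(P)=f(p):=h(p/2)-p\log2,\qquad I_2(P)=f(1-p).$$
By Theorem 1, $C_\varepsilon=\max_p\min\{f(p),f(1-p)\}$. By strict concavity, the maximum is attained only at $p=\frac12$.

Take $R=f(\frac12)$ and $P$ uniform. Both components then have the same variance $\sigma^2>0$. The right side of (4) is therefore $S_0=\sigma\Phi^{-1}(\varepsilon)$, where $\Phi$ is the standard normal distribution function.

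Since $f'(\frac12)=\log(\sqrt3/2)\ne0$, we may take $Q(1)=\frac12+u/(\lambda f'(\frac12))$ for any real $u$ and let $\lambda\to\infty$. This gives

$$H(P,S)\le\tfrac23\,\Phi\Big(\frac{S-u}{\sigma}\Big)+\tfrac13\,\Phi\Big(\frac{S+u}{\sigma}\Big).$$

At $(S,u)=(S_0,0)$ the right side equals $\varepsilon$ and has negative derivative in $u$. So it is below $\varepsilon$ for some $u>0$ and some $S>S_0$. By Theorem 2, $D_\varepsilon(C_\varepsilon)>S_0$.

### Well-ordered mixtures

Let $\kappa_\theta=\max_{P\in\mathcal P}I_\theta(P)$, and let $\Pi_\theta$ be the set of maximizers. Following [1], call the family $\{W_\theta\}$ *well-ordered* if it is closed and, for all $\theta,\theta'$ and all $P\in\Pi_\theta$,

- $I_{\theta'}(P)=\kappa_\theta$ when $\kappa_{\theta'}=\kappa_\theta$;
- $I_{\theta'}(P)>\kappa_\theta$ when $\kappa_{\theta'}>\kappa_\theta$.

**Corollary** ([1, Theorems 3 and 4]). For a well-ordered family,
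$$C_\varepsilon=\sup\{r:w\{\kappa_\theta<r\}\le\varepsilon\}=\kappa_{\bar\theta}$$
for some $\bar\theta$. Equality holds in (4). It still holds if $P$ is restricted to $\Pi_{\bar\theta}$, and in that case $I_\theta(P)$ may be replaced by $\kappa_\theta$ in $G_0$.

*Proof.* Call the supremum $\rho$. For every $\delta>0$,
$$w\{\kappa_\theta<\rho\}\le\varepsilon<w\{\kappa_\theta<\rho+\delta\}.$$
Thus $\rho$ lies in the closure of $\{\kappa_\theta\}$. This set is a continuous image of a compact family, so $\rho=\kappa_{\bar\theta}$ for some $\bar\theta$.

For $P\in\Pi_{\bar\theta}$, the numbers $I_\theta(P)-\rho$ and $\kappa_\theta-\rho$ have the same sign for every $\theta$. Also $I_\theta\le\kappa_\theta$ on $\mathcal P$. Theorem 1 therefore gives $C_\varepsilon=\rho$. The same two facts show that all the second-order expressions are $+\infty$ for $R<\rho$ and $-\infty$ for $R>\rho$.

Let $R=\rho$. The agreement of signs justifies the replacement by $\kappa_\theta$. By Theorem 2 and (4), it remains to find, for each $P\in\mathcal P$, some $P^*\in\Pi_{\bar\theta}$ with $G_0(P^*,S)\le H(P,S)$.

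If $P\in\Pi_{\bar\theta}$, take $P^*=P$. On the set $\{I_\theta(P)=R\}=\{\kappa_\theta=R\}$ we have $I_\theta(Q)\le R$, so $\lambda=0$ is optimal.

If $P\notin\Pi_{\bar\theta}$, then $I_\theta(P)<R$ whenever $\kappa_\theta\le R$. Indeed, equality would give $\kappa_\theta=R$ and $P\in\Pi_\theta$, and hence $P\in\Pi_{\bar\theta}$. Therefore
$$H(P,S)\ge w\{\kappa_\theta\le R\}\ge G_0(P^*,S)$$
for every $P^*\in\Pi_{\bar\theta}$. ∎
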